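\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Collapse threshold of attractive Bose-Einstein condensates in random potentials beyond the Gaussian ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical atom number of a three-dimensional trapped condensate with attractive interactions among randomly placed repulsive Gaussian impurities. The full Gross-Pitaevskii energy is treated rigorously, without any ansatz. We first bound the atom number of a metastable state by its size, with a constant that does not depend on the potential. Two asymptotic laws are then derived for almost every realization of the disorder. At large impurity strength $\tilde U_0$, the critical interaction parameter decays as $\tilde U_0^{-1/4+o(1)}$. In a wide trap of oscillator length $l$, the critical number is asymptotically that of a clean spherical box of radius $[9\ln(l/\sigma)/2\pi n]^{1/3}$, where $n$ and $\sigma$ are the density and the width of the impurities. The linear growth of the threshold predicted by a Gaussian calculation therefore cannot persist: in both limits the disorder favors collapse.
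\end{abstract}

\maketitle

\section{Introduction}

Since the first observations of Bose-Einstein condensates (BECs) in atomic vapors \cite{Rb,Na}, gases with attractive interactions have served as a laboratory for wave collapse. A trapped attractive BEC occupies a local minimum of its energy, and this minimum disappears at a critical atom number $N_{\rm cr}$. Let $a$ be the modulus of the scattering length, $l$ the oscillator length, and $\eta=Na/l$. In a clean isotropic trap the Gross-Pitaevskii equation (GPE) gives $\eta_{\rm cr}\simeq0.575$ \cite{Rup,Gam}, while a Gaussian ansatz gives $0.671$. Collapse has been observed in harmonic traps \cite{Ger,Rob} and in a box \cite{Eig}. The existence of a maximal mass in a fixed bounded domain has been analyzed mathematically in \cite{NTV,PV}.

Disorder can also be imposed on a BEC in a controlled way \cite{Bil,Roa}. For an ideal gas among repulsive impurities, the lowest states live in rare regions free of impurities \cite{Lif,KL,DV}. In particular, the ground-state energy of a large sample is asymptotically that of its largest empty ball \cite{Szn}.

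The combined effect of attraction and disorder in three dimensions is less well understood, and the two closest studies reach opposite conclusions. Nattermann and Pokrovsky \cite{NP} argued semi-quantitatively that strong white-noise disorder lowers $N_{\rm cr}a$ to the order of the Larkin length, independently of the trap. Kamel and Boudjem\^aa \cite{KB} applied the Gaussian ansatz to Gaussian impurities of strength $\tilde U_0$. They found that $\eta_{\rm cr}$ rises linearly with $\tilde U_0$, and concluded that disorder can prevent collapse. Both works describe the cloud by a single width, and neither controls the resulting error.

The purpose of this paper is to obtain the threshold among Gaussian impurities from the full energy functional. We derive stability bounds valid for every realization, Eqs.~(\ref{rms})--(\ref{etabound}). We then use them to find the exponent of the threshold at strong disorder, Eq.~(\ref{strong}), and its exact leading behavior in a wide trap, Eq.~(\ref{wide}). The upper bounds cover all local minima of the energy, whatever their position and shape.

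\section{Model}

We consider $N$ atoms of mass $m$ and scattering length $-a<0$, in the trap $m\omega_0^2r^2/2$ and in the random potential
\begin{equation}
U_{\rm dis}({\bf r})=\hbar\omega_0\tilde U_0\sum_i e^{-|{\bf r}-{\bf r}_i|^2/\sigma^2},\qquad \tilde U_0>0 .
\end{equation}
The positions ${\bf r}_i$ form a Poisson process of density $n$ in all of space. This is the statistically homogeneous version of the model of Ref.~\cite{KB}, where the number of impurities is finite. Subtracting the mean of $U_{\rm dis}$ would only shift the energy.

We measure lengths in units of $\sigma$ and energies in units of $\hbar^2/2m\sigma^2$. The condensate wavefunction is $\sqrt N f$ with $\|f\|=1$, where $\|\cdot\|$ is the $L^2$ norm. The energy per particle reads
\begin{equation}\label{energy}
\mathcal E[f]=T[f]-\frac M2P[f],\qquad T[f]=\int\big(|\nabla f|^2+V|f|^2\big),\qquad P[f]=\int|f|^4 ,
\end{equation}
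where
\begin{equation}
M=8\pi Na=8\pi l\eta,\qquad V=\frac{r^2}{l^4}+uW,\qquad W=\sum_ie^{-|{\bf r}-{\bf r}_i|^2},\qquad u=\frac{2\tilde U_0}{l^2}.
\end{equation}
We write $E_0$ and $f_0>0$ for the ground-state energy and wavefunction of $-\nabla^2+V$. Constants $C$ may depend on the realization and on the parameters held fixed, but not on the parameter sent to infinity. The Sobolev, convexity and rearrangement inequalities used below can be found in \cite{LL}.

Three elementary properties of the disorder will be needed. Let $d({\bf r})$ be the distance to the nearest impurity, and define
\begin{equation}
R(L)=\Big(\frac{9\ln L}{4\pi n}\Big)^{1/3},
\end{equation}
so that a ball of radius $R(L)$ is empty with probability $L^{-3}$. Divide space into unit cells. With probability one, for every small $\delta>0$ and all sufficiently large $L$:
\begin{itemize}
\item[(i)] no cell meeting the ball $r\le L$ contains more than $\ln L$ impurities;
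\item[(ii)] $(1-\delta)R(L)\le\max_{r\le L}d({\bf r})\le(1+\delta)R(L)$;
\item[(iii)] at most $L^{10\delta}$ cells contain a point with $r\le L$ and $d\ge(1-\delta)R(L)$.
\end{itemize}
Indeed, a cell contains $k$ or more impurities with probability at most $n^k/k!$. It contains a point with $d\ge sR(L)$ with probability at most $L^{-3s^3+o(1)}$. A sum over the $O(L^3)$ cells and Markov's inequality give (i), (iii) and the upper bound in (ii). For the lower bound, take $L^{3-o(1)}$ disjoint balls of radius $(1-\delta)R(L)$, which are empty independently with probability $L^{-3(1-\delta)^3}$. All failure probabilities decay at least as a power of $L$. The Borel-Cantelli lemma therefore applies along $L=2^j$, and intermediate values are covered because $R(2L)/R(L)\to1$.

Property (i) implies $\sum_ie^{-\delta|{\bf r}-{\bf r}_i|^2}\le C\ln(2+r)$. Hence, for fixed $0<\delta<1$,
\begin{equation}\label{Wbound}
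e^{-d^2}\le W\le C\ln(2+r)\,e^{-(1-\delta)d^2},\qquad |\partial^\alpha W|\le C\ln(2+r)\quad(|\alpha|\le3).
\end{equation}

\section{Variational method}

No property of the disorder is used in this section. The results hold for any continuous $V\ge r^2/l^4$, and also for a hard-wall ball with $V=0$. In both cases a sequence with bounded $T$ has a subsequence converging in $L^2$ and $L^4$, so the minima below are attained.

\subsection{Equilibrium state}

A \emph{metastable state} is a local minimum of $\mathcal E$ among normalized functions, in the norm $T^{1/2}$. We denote by $M_{\max}$ the supremum of the values of $M$ for which such a state exists.

The criterion of Refs.~\cite{NP,KB} is the disappearance of the minimum of the energy as a function of the width. To make it exact, we assign to any $f$ a width $q$ through $P[f]=(2\pi)^{-3/2}q^{-3}$, which is the usual width when $f\propto e^{-r^2/2q^2}$. We then minimize over all functions of a given width:
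\begin{equation}
e(p)=\min\{\mathcal E[f]:\ \|f\|=1,\ P[f]=p\}.
\end{equation}
We denote by $M_{\rm cr}$ the supremum of the values of $M$ for which $e$ has a local minimum. The numbers $N_{\rm cr},N_{\max}$ and $\eta_{\rm cr},\eta_{\max}$ are defined accordingly. A dual problem with two constraints was used for bounded domains in \cite{NTV}.

It is convenient to introduce the nondecreasing function
\begin{equation}
\epsilon(p)=\min\{T[f]:\ \|f\|=1,\ P[f]\ge p\},\qquad p\ge0 .
\end{equation}
Put $p_0=P[f_0]$. Since $T$ is convex in the density, it does not exceed $T[f]$ along the path $[(1-t)|f|^2+tf_0^2]^{1/2}$, while $P$ moves continuously from $P[f]$ to $p_0$. It follows that $e(p)=\epsilon(p)-Mp/2$ for $p\ge p_0$. For $p\le p_0$, the function $e$ is strictly decreasing and $\epsilon=E_0$. We claim that
\begin{equation}\label{slope}
M_{\rm cr}=2\sup_{p<p'}\frac{\epsilon(p')-\epsilon(p)}{p'-p}.
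\end{equation}
A local minimum of $e$ lies at some $p\ge p_0$, and short chords of $\epsilon$ to its right have slope at least $M/2$. Conversely, suppose that a chord has slope larger than $M/2$. We may assume $p\ge p_0$, and then $e(p)<e(p')$. A minimizer $f\ge0$ of $\mathcal E$ under the constraint $P\le p'$ thus has $P[f]<p'$, so it gives a local minimum of both $e$ and $\mathcal E$. This proves Eq.~(\ref{slope}). It also shows that for every $0<M<M_{\rm cr}$ there is a metastable state with
\begin{equation}\label{oncurve}
f\ge0,\qquad T[f]=\epsilon(P[f]).
\end{equation}
In particular, $M_{\rm cr}\le M_{\max}$.

The H\"older and Sobolev inequalities give $\epsilon(p)\ge V_{\min}+3(\pi/2)^{4/3}p^{2/3}$, where $V_{\min}=\min V$. Choosing $p=0$ and $p'=4(E_0-V_{\min})^{3/2}/\pi^2$ in Eq.~(\ref{slope}), we get
\begin{equation}\label{lower}
M_{\rm cr}\ge\frac{\pi^2}{\sqrt{E_0-V_{\min}}}.
\end{equation}

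\subsection{Stability bounds}

Let $f$ be any metastable state, possibly complex, and put $\rho=|f|^2$. It solves the stationary GPE $Af=0$, with $A=-\nabla^2+V-M\rho-\mu$. The second variation of the energy is nonnegative:
\begin{equation}\label{second}
\langle\chi,A\chi\rangle\ge2M\int({\rm Re}\,f^*\chi)^2\qquad\text{whenever }\langle f,\chi\rangle=0 .
\end{equation}
Together with $Af=0$, this gives $A\ge0$. Thus $f$ is positive up to a constant phase, and $\mu\le E_0$.

For a real, bounded Lipschitz function $h$, multiplying the GPE by $h^2f^*$ and integrating yields
\begin{equation}\label{identity}
\langle hf,A\,hf\rangle=\int\rho|\nabla h|^2 .
\end{equation}
Inserting $\chi=(h-\bar h)f$, with $\bar h=\int\rho h$, into Eq.~(\ref{second}), we obtain
\begin{equation}\label{stab}
\int\rho|\nabla h|^2\ge2M\int\rho^2(h-\bar h)^2 .
\end{equation}
The potential has dropped out. We test this inequality with coordinates and plane waves, as is customary for eigenvalue bounds and sum rules \cite{Wei,Dal}.

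Taking the three coordinates for $h$ (after truncation and use of Fatou's lemma) gives $2M\int\rho^2|{\bf r}-{\bf r}_c|^2\le3$, where ${\bf r}_c$ is the center of mass. By the Cauchy-Schwarz inequality, every function $g\ge0$ then satisfies
\begin{equation}\label{dipole}
M\Big(\int\rho g\Big)^2\le\frac32\int\frac{g^2}{|{\bf r}-{\bf r}_c|^2}.
\end{equation}
Let $r_{\rm rms}^2=\int\rho|{\bf r}-{\bf r}_c|^2$ and $g=\max(0,1-|{\bf r}-{\bf r}_c|^2/5r_{\rm rms}^2)$. Then $\int\rho g\ge4/5$, and the right-hand side equals $16\pi r_{\rm rms}/\sqrt5$. Hence
\begin{equation}\label{rms}
Na\le\frac{5\sqrt5}{8}\,r_{\rm rms}.
\end{equation}
Next let $g$ be the indicator of a set $D$ of volume $|D|=4\pi R_D^3/3$. The right-hand side of Eq.~(\ref{dipole}) is largest when $D$ is a ball centered at ${\bf r}_c$, so
\begin{equation}\label{volume}
Na\Big(\int_D\rho\Big)^2\le\frac34R_D .
\end{equation}

We now add the inequalities (\ref{stab}) for $h=\cos{\bf k}\cdot{\bf r}$ and $h=\sin{\bf k}\cdot{\bf r}$. With $\hat\rho({\bf k})=\int\rho e^{i{\bf k}\cdot{\bf r}}$, this gives $k^2\ge2MP(1-|\hat\rho|)^2$. Thus $|\hat\rho|\ge1-k/k_0$, where $k_0^2=2MP$. By Plancherel's theorem,
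\[
P\ge\frac{1}{2\pi^2}\int_0^{k_0}k^2\Big(1-\frac{k}{k_0}\Big)^2dk=\frac{(2MP)^{3/2}}{60\pi^2}.
\]
Since $T[f]=\mu+MP[f]$, we arrive at
\begin{equation}\label{density}
M^3P[f]\le450\pi^4,\qquad T[f]\le E_0+\frac{450\pi^4}{M^2}.
\end{equation}

Finally, let $\varepsilon_0=l^2E_0/2$ be the one-particle ground-state energy in units of $\hbar\omega_0$. Combining $r_{\rm rms}^2\le l^4T[f]$ with Eqs.~(\ref{rms}) and (\ref{density}) gives $\eta^2\le4\varepsilon_0+136/\eta^2$. Therefore, in every realization,
\begin{equation}\label{etabound}
\eta_{\max}\le2\sqrt{\varepsilon_0+3}.
\end{equation}
The oscillator ground state, used as a trial function, shows that $\varepsilon_0\le3/2+C\tilde U_0$. A linear growth of the exact threshold with $\tilde U_0$ is thus impossible at large $\tilde U_0$.

This conclusion also covers the explicit Gaussian energy of Ref.~\cite{KB}, which corresponds to finitely many concentric shells $e^{-(r-r_i)^2}$. There a trial function placed at a distance $C\sqrt{\ln\tilde U_0}$ from the origin gives $\varepsilon_0=O(\ln\tilde U_0)$, so that $\eta_{\max}=O(\sqrt{\ln\tilde U_0})$.

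\subsection{Spherical box}

Let $\epsilon_B(p)$ be the function $\epsilon$ for a hard-wall ball of unit radius, and let $8\pi\kappa$ be the corresponding $M_{\rm cr}$. A clean box of radius $R$ then has $N_{\rm cr}a=\kappa R$. Equations (\ref{lower}) and (\ref{volume}) give $1/8\le\kappa\le3/4$, and Eq.~(\ref{slope}) gives
\begin{equation}\label{lip}
0\le\epsilon_B(p')-\epsilon_B(p)\le4\pi\kappa\,(p'-p),\qquad p<p' .
\end{equation}

The constant $\kappa$ is fixed by an ordinary differential equation. The Dirichlet problem $-\nabla^2\psi-\psi^3=\mu\psi$ in the unit ball has a positive solution $\psi_\mu$ if and only if $\mu<\pi^2$, and this solution is unique and radial (see \cite{NTV} and references therein). Put $M_\mu=\|\psi_\mu\|^2$ and $f_\mu=\psi_\mu/\sqrt{M_\mu}$. By uniqueness, $f_\mu$ minimizes $(T-\mu)/\sqrt P$ among normalized functions. Hence $\epsilon_B(p)\ge\mu+M_\mu\sqrt{pP[f_\mu]}$, with equality at $p=P[f_\mu]$, and Eq.~(\ref{slope}) implies $8\pi\kappa\ge M_\mu$. Conversely, each state (\ref{oncurve}) is one of the $f_\mu$. Therefore
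\begin{equation}\label{kappa}
\kappa=\frac12\sup_{\mu<\pi^2}\int_0^1\psi_\mu^2\,r^2dr .
\end{equation}
For $\mu=0$ one has $\psi_0(r)=\xi_1\theta(\xi_1r)$, where $\theta$ is the Lane-Emden function of index three. The known values $\xi_1\simeq6.897$ and $\int_0^{\xi_1}\theta^2\xi^2d\xi\simeq4.327$ \cite{ST} give $\kappa>0.31$. These values are not used in the derivations below.

The same argument gives $M_{\rm cr}=M_{\max}$ whenever the positive solution is unique for each $\mu$. This is the case in the clean isotropic trap \cite{HO}, where both definitions thus reduce to the usual threshold.

\section{Strong disorder}

We keep $l$ and $n$ fixed and increase the height of the impurities. We show that, with probability one,
\begin{equation}\label{strong}
\lim_{\tilde U_0\to\infty}\frac{\ln\eta_{\rm cr}}{\ln\tilde U_0}=\lim_{\tilde U_0\to\infty}\frac{\ln\eta_{\max}}{\ln\tilde U_0}=-\frac14 .
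\end{equation}
This is the scaling of the oscillator length in a well whose curvature is proportional to $\tilde U_0$. Such wells were considered for repulsive gases in \cite{FNP}. The task is to exclude metastable states in unusually flat wells, or spread over many wells.

Fix a small $\delta>0$ and set $L=\sqrt u$, $R=R(L)$, and $\Lambda=u^{1/2+\delta}$. Note that $\ln\ln u\ll R^2\ll\ln u$. By (ii), there is a point with $r\le L^{1-\delta}$ and $d\ge(1-\delta/2)R$. Evaluating $V$ there with Eq.~(\ref{Wbound}), we find for large $u$
\[
V_{\min}+\Lambda\le\frac{u^{1-\delta}}{l^4}+Cu\ln u\;e^{-(1-\delta)(1-\delta/2)^2R^2}+\Lambda\le u\,e^{-(1-\delta)^2R^2}.
\]
Consider the set $D=\{V\le V_{\min}+\Lambda\}$. The last inequality, the bound $W\ge e^{-d^2}$, and (ii) show that
\begin{equation}\label{onD}
r\le L,\qquad(1-\delta)R\le d\le2R\qquad\text{on }D .
\end{equation}

Within unit distance of the global minimum of $V$, the second derivatives of $V$ are bounded by $Cu\ln u$. A trial function of radius $(u\ln u)^{-1/4}$ centered there gives
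\begin{equation}\label{zero}
E_0-V_{\min}\le C\sqrt{u\ln u}.
\end{equation}
Equation (\ref{lower}) then yields the lower bound $M_{\rm cr}\ge C^{-1}(u\ln u)^{-1/4}$.

For the upper bound, take a metastable state with $M\ge u^{-1/4}$. Equations (\ref{density}) and (\ref{zero}) give $\int(V-V_{\min})\rho\le C\sqrt{u\ln u}$, which is much smaller than $\Lambda$. Hence $\int_D\rho\ge1/2$, and Eq.~(\ref{dipole}) gives
\begin{equation}\label{MD}
M\le6\int_D\frac{d^3r}{|{\bf r}-{\bf r}_c|^2}.
\end{equation}

It remains to show that $D$ is thin. Divide the unit cells into cubes of side $1/\lceil u^{2\delta}\rceil$. By (iii) and Eq.~(\ref{onD}), at most $Cu^{11\delta}$ of these cubes meet $D$. At any point of $D$,
\[
\nabla^2W\ge(4d^2-6)W\ge3e^{-4R^2}\ge3u^{-\delta},
\]
so $\partial_j^2W\ge u^{-\delta}$ there for some coordinate direction $j$. The third derivatives of $W$ are $O(\ln u)$, and therefore $\partial_j^2V\ge u^{1-\delta}/2$ throughout the cube containing that point. Since $V$ varies by at most $\Lambda$ on $D$, a line in direction $j$ meets $D$ inside this cube in an interval of length at most
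\[
w=\Big(\frac{8\Lambda}{u^{1-\delta}/2}\Big)^{1/2}=4u^{-1/4+\delta}.
\]
If the line passes at distance $s$ from ${\bf r}_c$, the integral of $|{\bf r}-{\bf r}_c|^{-2}$ over this interval is at most $\min(w/s^2,\pi/s)$. Each cube therefore contributes to the integral in Eq.~(\ref{MD}) at most
\[
\int_0^1\min\Big(\frac{w}{s^2},\frac\pi s\Big)2\pi s\,ds\le Cw\ln\frac1w .
\]
Summing over the cubes, we get $M_{\max}\le u^{-1/4+13\delta}$ for large $u$. Since $\delta$ is arbitrary, Eq.~(\ref{strong}) follows.

Equation (\ref{etabound}) bounds $\eta_{\max}$ on every finite interval of $\tilde U_0$. Together with Eq.~(\ref{strong}), it gives $\sup_{\tilde U_0>0}\eta_{\max}<\infty$. Almost every arrangement of impurities thus has a finite atom number above which no value of the disorder strength produces a metastable condensate.

\section{Wide traps}

We now keep the random potential fixed, that is $u$ and $n$, and let $l\to\infty$. In this section
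\begin{equation}
R=R(l^2)=\Big(\frac{9\ln l}{2\pi n}\Big)^{1/3},\qquad v=\frac{4\pi}{3}R^3=\frac{6\ln l}{n}.
\end{equation}
We show that for every $u>0$, with probability one,
\begin{equation}\label{wide}
\lim_{l\to\infty}\frac{N_{\rm cr}a}{R}=\kappa,\qquad\limsup_{l\to\infty}\frac{N_{\max}a}{R}\le\frac34 ,
\end{equation}
where $\kappa$ is the box constant (\ref{kappa}).

\subsection{Voids}

We first locate the regions available at low energy, by a simple version of the coarse graining used in the linear problem \cite{Szn}. Group the unit cells into cubes of side $b=\lfloor\sqrt R\rfloor$. Call a cube \emph{sparse} if fewer than $b^2$ of its $b^3$ cells contain an impurity. Let $\Omega$ be the union of the sparse cubes that meet the ball $r\le l^2$, and let $\Omega^c$ be its complement.

In a cube $Q$ that is not sparse, $V\ge ue^{-3}$ on a subset $Q'$ of volume at least $b^2$. If $g_Q$ is the mean of a function $g$ over $Q$, then
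\[
b^2|g_Q|^2\le2\int_{Q'}|g|^2+2\int_Q|g-g_Q|^2,\qquad\int_Q|g-g_Q|^2\le\frac{b^2}{\pi^2}\int_Q|\nabla g|^2 ,
\]
the second bound being the Poincar\'e inequality. Hence $\int_Q|g|^2\le Cb^3\int_Q(|\nabla g|^2+V|g|^2)$. This also holds for cubes outside the ball, where $V\ge1$. Summing over the cubes gives, for every $g$,
\begin{equation}\label{outside}
\int_{\Omega^c}|g|^2\le CR^{3/2}\,T[g].
\end{equation}

Link two cubes of $\Omega$ when their distance is at most $4R^5$. We call the resulting clusters $\Omega_j$ \emph{voids}. There are at most $Cl^6$ of them. Different cubes are sparse independently, each with probability at most
\[
\binom{b^3}{b^2}e^{-n(b^3-b^2)}=e^{-nb^3(1-o(1))}.
\]
Put $K=\lceil(1+\delta)v/b^3\rceil=O(R^{3/2})$. A void of volume at least $(1+\delta)v$ contains $K$ linked cubes, which all lie within distance $R^7$ of one of them. Since $\ln R\ll b^3$, the probability that such a void exists is at most
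\[
Cl^6(CR^{21})^Ke^{-Knb^3(1-o(1))}=l^{-6\delta+o(1)}.
\]
We apply the Borel-Cantelli lemma along powers of two. For other values of $l$ we use the set $\Omega$ of the next power of two; Eq.~(\ref{outside}) remains valid because $V$ decreases with $l$. Thus, with probability one,
\begin{equation}\label{voids}
\max_j|\Omega_j|\le(1+o(1))\,v .
\end{equation}

To each void we attach a function $h_j$ equal to $1$ within distance $R^5$ of $\Omega_j$, and decreasing linearly with the distance to $0$ at $2R^5$. These functions have disjoint supports. Their gradients are bounded by $R^{-5}$ and vanish where ${\rm dist}({\bf r},\Omega)<R^5$.

\subsection{Energy curve}

We next prove that the energy curve converges to that of the box:
\begin{equation}\label{curve}
R^2\epsilon(p/R^3)\longrightarrow\epsilon_B(p),
\end{equation}
uniformly for bounded $p\ge0$. The case $p=0$, namely $E_0\sim\pi^2/R^2$, is the trapped analog of the known linear result \cite{Szn}.

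By (ii), there is a point with $r\le l^2/R^2$ and $d\ge(1-\delta/2)R$. In the ball of radius $(1-\delta)R$ around it, $d\ge\delta R/2$, and Eq.~(\ref{Wbound}) gives $V=O(R^{-4})$. Placing the rescaled minimizer for $\epsilon_B(p)$ in this ball, we find
\[
\limsup_{l\to\infty}R^2\epsilon(p/R^3)\le(1-\delta)^{-2}\epsilon_B(p).
\]

For the opposite bound, let $f\ge0$ be the minimizer for $\epsilon(p/R^3)$, so that $T[f]\le C/R^2$. Equation (\ref{outside}) and the Sobolev inequality give
\[
\int_{\Omega^c}f^2\le CR^{-1/2},\qquad\int_{\Omega^c}f^4\le\Big(\int_{\Omega^c}f^2\int f^6\Big)^{1/2}=o(R^{-3}).
\]
We superpose the parts of $f$ in the different voids by setting $F_l^2=\sum_j[(h_jf)^\sharp]^2$, where $\sharp$ denotes the symmetric decreasing rearrangement. The kinetic energy does not increase under rearrangement, and it is subadditive in the density. Hence
\[
\|F_l\|\le1,\qquad\|\nabla F_l\|\le\sqrt{T[f]}+R^{-5},\qquad\int F_l^4\ge\int_\Omega f^4\ge\frac{p-o(1)}{R^3}.
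\]
Moreover, the integral of $F_l^2$ over the centered ball of volume $\max_j|\Omega_j|$ is at least $\int_\Omega f^2=1-o(1)$.

The functions $R^{3/2}F_l(R{\bf r})$ are thus bounded in $H^1$. By Eq.~(\ref{voids}), their weight outside a ball of radius $1+o(1)$ tends to zero. By the Rellich theorem and the uniform $L^6$ bound, any sequence of them has a subsequence converging in $L^2$ and $L^4$, and weakly in $H^1$. The limit $F$ is normalized, vanishes outside the unit ball, and has $P[F]\ge p$. Therefore $\liminf R^2T[f]\ge\|\nabla F\|^2\ge\epsilon_B(p)$ along this subsequence.

This proves Eq.~(\ref{curve}) for each $p$. The convergence is locally uniform because the functions are monotone and the limit is continuous, by Eq.~(\ref{lip}).

\subsection{Localization in a single void}

Equation (\ref{curve}) does not yet bound the threshold from above, since a condensate could lower its density by occupying many voids. We now show that such a state is never metastable. More precisely, every metastable state with $M\ge R$ satisfies
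\begin{equation}\label{single}
T[f]\le\frac{C}{R^2},\qquad\max_j\int_{\Omega_j}\rho=1-o(1),
\end{equation}
uniformly in the state.

The first bound follows from Eq.~(\ref{density}) and $E_0\le C/R^2$. By Eq.~(\ref{outside}), it implies $\int_{\Omega^c}\rho=o(1)$. Equation (\ref{density}) also gives $M^2P[f]\le C/R$. The H\"older, Sobolev and Young inequalities then yield, for every $g$,
\[
M\int\rho|g|^2\le CM\sqrt{P[f]}\;\|g\|^{1/2}\|\nabla g\|^{3/2}\le\frac12\|\nabla g\|^2+\frac{C}{R^2}\|g\|^2 .
\]
Following Agmon \cite{Agm}, we take $g=hf$ with the weight $h=\exp[\min({\rm dist}({\bf r},\Omega),R^5)/R]$. Since $|\nabla h|\le h/R$, Eq.~(\ref{identity}) gives
\[
T[g]\le M\int\rho|g|^2+(\mu+R^{-2})\|g\|^2 .
\]
As $\mu\le E_0$, the last two inequalities imply $T[g]\le CR^{-2}\|g\|^2$. Now $h=1$ on $\Omega$, so Eq.~(\ref{outside}) gives $\|g\|^2\le1+CR^{-1/2}\|g\|^2$. Thus $\|g\|^2\le2$ for large $l$, and
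\begin{equation}\label{decay}
\int_{{\rm dist}({\bf r},\Omega)\ge R^5}\rho\le2e^{-2R^4}.
\end{equation}

We now insert $h=h_j$ into Eq.~(\ref{stab}). This variation transfers atoms between $\Omega_j$ and the other voids. With $w_j=\int_{\Omega_j}\rho$, the Cauchy-Schwarz inequality and Eq.~(\ref{decay}) give
\[
2M(1-\bar h_j)^2\frac{w_j^2}{|\Omega_j|}\le\int\rho|\nabla h_j|^2\le2R^{-10}e^{-2R^4}.
\]
Hence $(1-\bar h_j)w_j\le e^{-R^4}$. The number of voids is at most $Cl^6=e^{O(R^3)}$, so $\sum_j(1-\bar h_j)w_j\to0$. Since $\sum_jw_j\to1$, we must have $\max_j\bar h_j\to1$. Finally, $w_j\ge\bar h_j-\int_{\Omega^c}\rho$, which proves Eq.~(\ref{single}).

\subsection{Critical number}

We apply Eq.~(\ref{volume}) to the void selected by Eq.~(\ref{single}), whose volume is bounded by Eq.~(\ref{voids}). This gives $Na\le(3/4+o(1))R$ for $M\ge R$, and the bound is trivial for $M<R$. The second statement of Eq.~(\ref{wide}) is thus proved.

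By Eq.~(\ref{curve}), every chord of $\epsilon_B$ is a limit of rescaled chords of $\epsilon$. Equation (\ref{slope}) therefore gives $\liminf M_{\rm cr}/R\ge8\pi\kappa$.

To prove the matching upper bound, suppose that $M_{\rm cr}>\hat MR$ along a sequence $l\to\infty$, with a fixed $\hat M>8\pi\kappa\ge\pi$. Take the metastable states (\ref{oncurve}) with $M=\hat MR$, and denote them by $f_l$ after rescaling lengths by $R$. In the new units the coupling is $\hat M$, and Eq.~(\ref{curve}) reads $\epsilon\to\epsilon_B$. By Eqs.~(\ref{voids}) and (\ref{single}), the compactness argument used above applies to the rearrangements $f_l^\sharp$. Along a subsequence they converge in $L^2$ and $L^4$ to a normalized $F\in H^1$ that vanishes outside the unit ball.

We now flatten the states slightly. Fix a level $s$ with $0<s<{\rm ess\,sup}\,F$. For $0\le t\le1$ put
\[
f_{l,t}=\frac{f_l+t\min(f_l,s)}{\|f_l+t\min(f_l,s)\|}.
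\]
Since $f_l$ is stationary and $T[\min(f_l,s)]\le T[f_l]\le C$, we have $\mathcal E[f_{l,t}]\le\mathcal E[f_l]+Ct^2$ uniformly in $l$. Using Eq.~(\ref{oncurve}), we obtain
\begin{equation}\label{compare}
\epsilon(P[f_{l,t}])-\frac{\hat M}{2}P[f_{l,t}]\le\epsilon(P[f_l])-\frac{\hat M}{2}P[f_l]+Ct^2 .
\end{equation}
The quantity $P[f_{l,t}]$ is unchanged if $f_l$ is replaced by $f_l^\sharp$. It therefore converges to the same expression built from $F$, which we call $p(t)$. With $G=\min(1,s/F)$, differentiation gives
\[
\frac{dp}{dt}\Big|_{t=0}=2\iint\big[F^2({\bf r})-F^2({\bf r}')\big]\big[G({\bf r})-G({\bf r}')\big]F^2({\bf r})F^2({\bf r}')\,d^3r\,d^3r'<0 .
\]
Indeed, the integrand is never positive, and it is negative when $F({\bf r})>s>F({\bf r}')>0$. Such pairs have positive measure, because an $H^1$ function cannot skip the interval of values $(0,s)$.

Letting $l\to\infty$ in Eq.~(\ref{compare}) and using Eq.~(\ref{lip}), we find for small $t>0$
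\[
(\hat M-8\pi\kappa)\,[p(0)-p(t)]\le Ct^2 .
\]
The left-hand side is positive and of first order in $t$, which is a contradiction. This completes the proof of Eq.~(\ref{wide}).

In physical units the result reads
\begin{equation}
N_{\rm cr}\sim\frac{\kappa}{a}\left[\frac{9\ln(l/\sigma)}{2\pi n}\right]^{1/3},
\end{equation}
to be compared with $0.575\,l/a$ in the clean trap. To leading order it depends on neither the height nor the width of the impurities. It also differs from a trap-independent estimate of the kind obtained for white noise in \cite{NP}, because a wider trap gives access to rarer and larger voids.

\section{Conclusion}

We have studied the collapse threshold of an attractive BEC among Poisson-distributed Gaussian impurities, using the full Gross-Pitaevskii energy. The atom number of a metastable state is limited by its size through bounds that do not involve the potential. For almost every realization, the threshold decays as $\tilde U_0^{-1/4+o(1)}$ at strong disorder. In a wide trap, a metastable condensate near the threshold occupies a single void, and $N_{\rm cr}$ is asymptotically the critical number of the largest accessible empty sphere. Any fixed disorder of this type, however weak, thus changes the growth of $N_{\rm cr}$ from $l$ to $(\ln l)^{1/3}$.

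These two laws are asymptotic, and they do not exclude a moderate increase of the threshold in a particular weak realization. As in Refs.~\cite{NP,KB}, the threshold refers to the existence of a local energy minimum. We have not addressed the time evolution, or the lifetime of clouds that can lower their energy only by tunneling to a distant void. For the larger threshold $N_{\max}$, the ratio $N_{\max}a/R$ lies asymptotically between $\kappa$ and $3/4$, and whether it converges remains open.

\end{document}
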